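\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Commuting Kahan maps: a general construction and its limits]
{Commuting systems of integrable symplectic birational maps in the Lie-Poisson case:\\ a general construction and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrera and Suris found, in each dimension $2n$, one Lie-Poisson tensor and a space of quadratic forms whose Kahan-Hirota-Kimura maps are symplectic, completely integrable, and belong to finite commuting systems. We extend this to every commutative algebra of dimension $n$, their case being $\bbR[t]/(t^n-1)$, and to inhomogeneous Hamilton functions. Each Kahan map is included in an $n$-parameter commuting family of birational symplectic maps. We show that no other tensor of full rank admits the algebraic identity behind their construction. The invariant varieties are rational, which answers their question on algebraic integrability in the negative. We then prove a necessary condition for the Kahan maps of two arbitrary homogeneous quadratic vector fields to commute. For Hamiltonian systems solved in Abelian functions with simple poles, it implies that a full commuting system of Kahan maps can exist only if the Abelian variety is isogenous to a product of elliptic curves.
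\end{abstract}

\maketitle

\section{Introduction}

In \cite{PS}, Petrera and Suris equipped $\bbR^{2n}$ with a Lie-Poisson tensor $J(x)$ built from cyclic Hankel matrices. They considered the quadratic forms $H$ whose Hesse matrix $S$ satisfies $AS=SA^{\rm T}$, where $A$ is a block cyclic shift with
\begin{equation}\label{A}
A^{\rm T}J(x)=J(x)A .
\end{equation}
They proved that the Kahan-Hirota-Kimura map $\Phi_f$ of $f=J\nabla H$ preserves a perturbed symplectic structure and has $n$ integrals in involution. They also proved that it commutes with the Kahan maps of the fields $B^{\rm T}f$, where $B$ is a polynomial in $A$ with $B^2=I$. The proofs rest on the identity
\begin{equation}\label{JSJ}
J(x)SJ(y)=J(y)SJ(x)\quad\text{for all } x,y .
\end{equation}
Their paper ends with the question whether the invariant varieties are affine parts of Abelian varieties.

Here we find the full range of this construction, and we find an obstruction that applies to any other construction of commuting Kahan maps. Let $\cB$ be an arbitrary commutative associative real algebra with unit, of dimension $n$. It determines a Lie-Poisson tensor on $\cB\oplus\cB^*$ and a space of {\em admissible} Hamilton functions of degree at most two. The results are as follows.
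\begin{itemize}
\item For every $\cB$ and every admissible $H$, the map $\Phi_f$ is symplectic and has $n$ integrals in involution. They are independent under an explicit regularity condition.
\item The map $\Phi_f$ belongs to a real $n$-parameter family of commuting birational maps with the same symplectic structure and integrals. If the Hesse matrix is non-degenerate and $\beta\in\cB$, the Kahan maps of $f$ and $\beta f$ commute if and only if $\beta^3=\beta$.
\item Every Lie-Poisson tensor of full rank that satisfies \eqref{JSJ} with a non-degenerate $S$ comes from some $\cB$. So does every one that satisfies \eqref{A} with a minimal polynomial of $A$ of degree $n$.
\item The invariant varieties, continuous and discrete, are rational. In particular they are never Abelian.
\item Let $f,g$ be {\em any} homogeneous quadratic vector fields with commuting Kahan maps, and let $f(e)=e\ne0$, $g(e)=\beta e$. Then
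\[
(\beta^3-\beta)(k^3-k)=0
\]
for every Kowalevski exponent $k$ of $f$ at $e$. For Hamiltonian systems with simple poles, this excludes two independent commuting Kahan maps on a simple Abelian variety.
\end{itemize}

The systems of \cite{PS} split over $\bbC$ into $n$ planar systems. For a local algebra $\cB$ the Lie algebra is indecomposable, and for a non-Frobenius algebra the system is not a lift of a planar one by extension of scalars.

Sect.~\ref{s:general} recalls the method and earlier work, and Sect.~\ref{s:family} introduces and characterizes the family. We then treat the integrals (Sect.~\ref{s:integrals}), the Poisson structure (Sect.~\ref{s:poisson}), commutativity (Sect.~\ref{s:commute}), the obstruction (Sect.~\ref{s:obstruction}) and the invariant varieties (Sect.~\ref{s:varieties}). Examples follow in Sect.~\ref{s:examples}.

\section{General properties of the Kahan-Hirota-Kimura discretization}
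\label{s:general}

Let $f$ be a polynomial vector field of degree at most two, and let $f(\cdot,\cdot)$ be the symmetric biaffine map with $f(x,x)=f(x)$. The Kahan map \cite{K} with step $2\ep$ is defined by
\[
\wt x-x=2\ep f(x,\wt x),\qquad\text{that is,}\qquad
\wt x=\Phi_f(x,\ep)=x+2\ep\big(I-\ep f'(x)\big)^{-1}f(x).
\]
It is birational, with $\Phi_f^{-1}=\Phi_{-f}$. If $f$ is homogeneous of degree two, then $\ep$ can be scaled away, and
\begin{equation}\label{hom}
\wt x=\big(I-\ep f'(x)\big)^{-1}x,\qquad
d\Phi_f(x)=\big(I-\ep f'(x)\big)^{-1}\big(I+\ep f'(\wt x)\big).
\end{equation}

The study of integrability of these maps began with \cite{HK}; see \cite{PPS,CMOQ1,CMOQ2} for many further cases. Commuting Kahan maps for a constant Poisson tensor were constructed in \cite{PS4,PS6}.

The case $n=1$ of our family is well understood. Its integral was found by Celledoni, McLaren, Owren and Quispel \cite{CMOQ3}, and its pencil of conics was studied in \cite{vdK,PS19}. Ma\~nosa and Pantazi \cite{MP} described such maps by M\"obius transformations of the conics. They also used discretization in linearizing coordinates to build other integrable maps. Lifting an integrable system to a Frobenius algebra is a known device, see Strachan and Zuo \cite{SZ}. For such algebras, our formulas for the integrals and the Poisson tensor are lifts of the planar ones. The proofs below do not rely on these results.

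\section{A family of integrable Lie-Poisson systems}
\label{s:family}

The dual space $\cB^*$ is a $\cB$-module, with $\langle\beta v,\gamma\rangle=\langle v,\beta\gamma\rangle$. The phase space is $V=\cB\oplus\cB^*$, with points $x=(u,v)$. A function $F$ on $V$ has partial gradients $F_u\in\cB^*$ and $F_v\in\cB$. We set
\begin{equation}\label{bracket}
\{F,G\}=\langle F_u,uG_v\rangle-\langle G_u,uF_v\rangle .
\end{equation}
This is the Lie-Poisson bracket of the semidirect product of the abelian Lie algebra $\cB$ with the module $\cB^*$. Its tensor $J(x)$ is the canonical one multiplied by $u$, so it has rank $2n$ when $u$ is invertible.

\begin{definition}
A polynomial $H$ on $V$ of degree at most two, with $H(0)=0$, is {\em admissible} if its Hessian satisfies $S(\beta x,x')=S(x,\beta x')$ for all $\beta\in\cB$.
\end{definition}

For such $H$ we have
\[
S(u,u')=\langle a,uu'\rangle,\qquad S(u,v)=\langle uv,b\rangle,\qquad S(v,v')=\langle v',c(v)\rangle .
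\]
Here $a\in\cB^*$, $b\in\cB$, and $c:\cB^*\to\cB$ is symmetric and $\cB$-linear. These two properties give $c(v)v'=c(v')v$, since both sides take the value $S(\beta v,v')$ on $\beta$.

We write $cv$ for $c(v)$. Assign the degrees $0$, $1$, $-1$ to $\cB$, $\cB^*$, $c$, respectively. By the last identity, a product of total degree $0$ or $1$ is an element of $\cB$ or $\cB^*$ that does not depend on the order of its factors. {\em We may therefore compute with such expressions as with numbers.}

With this convention, $H=\langle\cH,1\rangle$, where
\[
\cH=\tfrac12au^2+buv+\tfrac12cv^2+lu+mv\in\cB^*,\qquad l\in\cB^*,\quad m\in\cB .
\]
The Hamiltonian vector field $f=J\nabla H$ is
\begin{equation}\label{f}
\dot u=uH_v=u(bu+cv+m),\qquad \dot v=-uH_u=-u(au+bv+l).
\end{equation}
Since $d\cH=H_u\,du+H_v\,dv$, the functions $H_\beta=\langle\cH,\beta\rangle$ are in involution and generate the fields $\beta f$. We put
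\[
\Delta=b^2-ac\in\cB,\qquad \Gamma=cl^2+am^2-2blm\in\cB^* .
\]
The square of the operator $(u,v)\mapsto(bu+cv,-au-bv)$ is $\Delta$. Hence $S$ is non-degenerate if and only if $\Delta$ is invertible. We call $H$ {\em regular} if $H_v$ is invertible at some point, and hence at a generic point. This holds whenever $S$ is non-degenerate.

\begin{theorem}\label{th:class}
Let $J(x)$ be a linear Poisson tensor on $V=\bbR^{2n}$ of generic rank $2n$, and let $S$ be a symmetric matrix.
\begin{itemize}
\item[(a)] If \eqref{A} holds for a matrix $A$ with minimal polynomial of degree $n$, then $J$ is linearly equivalent to \eqref{bracket} with $\cB=\bbR[A^{\rm T}]$. The equation $AS=SA^{\rm T}$ means that $S$ is admissible.
\item[(b)] If \eqref{JSJ} holds and $S$ is non-degenerate, then $J$ is linearly equivalent to \eqref{bracket} for some $\cB$, and $S$ is admissible.
\end{itemize}
Conversely, \eqref{bracket} satisfies \eqref{JSJ} for every admissible $S$.
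\end{theorem}

\begin{proof}
Fix $x_0$ such that $J_0=J(x_0)$ is invertible, and put
\[
\omega(y,y')=(y')^{\rm T}J_0^{-1}y,\qquad N(x)=J(x)J_0^{-1}.
\]
The operators $N(x)$ are self-adjoint for $\omega$, and $N(x_0)=I$. Every self-adjoint operator $T$ satisfies $\omega(Ty,y)=0$.

{\em Step 1: the $N(x)$ commute.} In case (b), the operators $L(x)=J(x)S$ commute, and $N(x)=L(x)L(x_0)^{-1}$.

In case (a), the algebra $\cA=\bbR[A^{\rm T}]$ consists of self-adjoint operators commuting with all $N(x)$. Let $y$ have zero annihilator in $\cA$. Then $\cA y$ is Lagrangian. Moreover $N(x)y\in\cA y$, because $\omega(N(x)y,\alpha y)=\omega(\alpha N(x)y,y)=0$ for $\alpha\in\cA$.

Such a vector $y_1$ exists. We have $V/\cA y_1\cong\cA^*\cong\cA$ as modules, since $\cA$ has one generator. So $V$ is free, with a basis $y_1,y_2$. Applying the previous observation to $y_1$, $y_2$ and $y_1+y_2$, we get $N(x)\in\cA$.

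{\em Step 2: the $N(x)$ form an algebra.} A linear function $\xi$ generates the field $x\mapsto N(x)y$, where $y=J_0\xi$. For two such functions $\xi,\xi'$, the Jacobi identity gives
\[
N\big(N(x)y'\big)y-N\big(N(x)y\big)y'=N(x)p,\qquad p=\pm J_0\{\xi,\xi'\}.
\]
At $x=x_0$ this yields $p=N(y')y-N(y)y'$. Put $D(x,y)=N(N(x)y)-N(x)N(y)$. The identity then reads $D(x,y')y=D(x,y)y'$.

By Step 1, $D(x,y)$ is self-adjoint. So the form $\omega(D(x,y)y',y'')$ is symmetric in $y,y'$ and skew in $y',y''$, and it must vanish. Thus $\cB=N(V)$ is a commutative algebra with unit, and $N:V\to\cB$ is $\cB$-linear.

{\em Step 3: the normal form.} We have $V=\cB x_0\oplus\ker N$, and the first summand is isotropic. If $y,y'\in\ker N$, then $p=0$, whence $\omega(y,y')=\{\xi,\xi'\}(x_0)=0$. So both summands are Lagrangian, $\dim\cB=n$, and $\omega$ identifies $\ker N$ with the module $\cB^*$. In these coordinates $J_0$ is canonical and $N(x)$ is multiplication by $u$. This is \eqref{bracket}.

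In case (a), $\cB=\cA$ by dimension, and $AS=SA^{\rm T}$ is admissibility for the generator $A^{\rm T}$. In case (b), $S(y,y')=\omega(L(x_0)y,y')$ is admissible because $L(x_0)$ commutes with $\cB$. For the converse, take $x_0=(1,0)$. Then $J(x)SJ(x')=uu'J_0SJ_0$, which is symmetric in $x,x'$.
\end{proof}

Step 2 is essentially the associativity of symplectic Novikov Lie algebras proved by A\"it Aissa and Mansouri \cite{AM}. The Lie algebras that arise are among the two-step solvable Frobenius Lie algebras studied in \cite{DMM}.

The proof shows that the tensor determines $\cB$, and that a direct sum decomposition of the tensor produces an idempotent of $\cB$. So local algebras give indecomposable Lie algebras. For large $n$ the algebras $\cB$ come in continuous families \cite{Po}.

\section{Integrals of motion}
\label{s:integrals}

Throughout Sects.~\ref{s:integrals}--\ref{s:commute}, $H$ is admissible. We work near a generic point and with small steps. The resulting identities between rational functions then hold wherever they are defined. In this section we allow $\ep\in\cB$, so that $\Phi_{\beta f}(x,\ep)=\Phi_f(x,\ep\beta)$.

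We use the birational coordinates $y=(w,z)$, where $w=u^{-1}$ and $z=u^{-1}v$. For a parameter $h\in\cB^*$, put
\[
q=w^2\cH=\tfrac12a+bz+\tfrac12cz^2+lw+mwz,\qquad P=q-hw^2 .
\]
Define the affine vector field
\[
X_h(y)=(-P_z,P_w)=\big(-b-cz-mw,\ l+mz-2hw\big).
\]
Its linear part $M$ satisfies
\begin{equation}\label{M}
M=\begin{pmatrix}-m&-c\\-2h&m\end{pmatrix},\qquad M^2=\Omega I,\qquad \Omega=m^2+2ch\in\cB .
\end{equation}

\begin{theorem}\label{th:int}
The map $\Phi_f$ preserves the $\cB^*$-valued function
\begin{equation}\label{tH}
\wt\cH(x,\ep)=\frac{\cH-\frac12\ep^2\Gamma u^2}{1-\ep^2\Delta u^2}
=\frac{q-\frac12\ep^2\Gamma}{w^2-\ep^2\Delta}.
\end{equation}
In the coordinates $y$ it is the midpoint rule for $X_h$, with $h$ frozen at the value of this integral:
\begin{equation}\label{mid}
\wt y-y=\ep\big(X_h(y)+X_h(\wt y)\big),\qquad h=\wt\cH(x,\ep).
\end{equation}
\end{theorem}

\begin{lemma}\label{l:P}
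Let $P^{(2)}(w,z)=\frac12cz^2+mwz-hw^2$ be the quadratic part of $P$. Then
\[
P^{(2)}\big(X_h(y)\big)+\Omega P(y)=\tfrac12\Gamma-\Delta h .
\]
\end{lemma}

\begin{proof}
The first term equals $\frac12cP_w^2-mP_wP_z-hP_z^2$. Its derivatives in $w$ and $z$ are $-\Omega P_w$ and $-\Omega P_z$, so the left-hand side is constant. At $y=0$ it equals
\[
\tfrac12cl^2-blm-b^2h+\tfrac12a(m^2+2ch)=\tfrac12\Gamma-\Delta h. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:int}]
The Kahan equations for \eqref{f} are
\[
\wt u-u=\ep\big(uH_v(\wt x)+\wt uH_v(x)\big),\qquad
\wt v-v=-\ep\big(uH_u(\wt x)+\wt uH_u(x)\big).
\]
Multiply them by $w\wt w$ and put $\bar y=(y+\wt y)/2$. We obtain
\[
\wt w-w=-2\ep(b+c\bar z+m\bar w),\qquad w\wt z-\wt wz=-2\ep(a+b\bar z+l\bar w).
\]
Since $w\wt z-\wt wz=\bar w(\wt z-z)-\bar z(\wt w-w)$, it follows that
\[
\bar w(\wt z-z)=2\ep\big(\bar w(l+m\bar z)-2q(\bar y)\big).
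\]
Define $h=\bar w^{-2}q(\bar y)$. Then $P(\bar y)=0$ and $\wt y-y=2\ep X$, where $X=X_h(\bar y)$.

We now expand $P$ at $\bar y$. The first order term vanishes in the direction $X$, so Lemma \ref{l:P} gives
\[
P(\bar y\pm\ep X)=\ep^2P^{(2)}(X)=\ep^2\big(\tfrac12\Gamma-\Delta h\big).
\]
The two points $\bar y\pm\ep X$ are $\wt y$ and $y$. Solving for $h$ at each of them, we find $h=\wt\cH(\wt x,\ep)=\wt\cH(x,\ep)$.
\end{proof}

\section{Invariant Poisson structure}
\label{s:poisson}

From now on $\ep$ is real. We write $\rho=w^2-\ep^2\Delta$ and $\wt H_\beta=\langle\wt\cH,\beta\rangle$.

\begin{theorem}\label{th:poisson}
The tensor
\begin{equation}\label{Pi}
\Pi(x)=(1-\ep^2\Delta u^2)J(x)
\end{equation}
is a Poisson tensor of generic rank $2n$, and $\Phi_f$ preserves it. The integrals $\wt H_\beta$ are in involution with respect to $\Pi$. If $H$ is regular, then $n$ of them are independent, and $\Phi_f$ is completely integrable.
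\end{theorem}

For $\tau\in\cB$, define a rational map $\Psi_\tau:y\mapsto\wh y$ by the linear equation
\begin{equation}\label{Psi}
\wh y-y=\tau\big(X_h(y)+X_h(\wh y)\big),\qquad h=\wt\cH(x,\ep).
\end{equation}
Explicitly, $\wh y=y+2\tau(I-\tau M)^{-1}X_h(y)$. The parameter $\ep$ inside $h$ stays fixed when $\tau$ varies. By \eqref{mid} we have $\Phi_f=\Psi_\ep$, so Theorem \ref{th:poisson} follows from the next two statements.

\begin{proposition}\label{p:Pi}
The tensor $\Pi$ satisfies the Jacobi identity. The Hamiltonian vector field of $\wt H_\beta$ is $\beta X_h$, with $h=\wt\cH$, and it preserves $\wt\cH$. If $H$ is regular, $\wt\cH$ is a submersion at a generic point.
\end{proposition}

\begin{proof}
By the chain rule, $F_u=-w^2F_w-wzF_z$ and $F_v=wF_z$. Since $u(1-\ep^2\Delta u^2)=u^3\rho$, we get
\[
\{F,G\}_\Pi=\langle G_w,\rho F_z\rangle-\langle F_w,\rho G_z\rangle .
\]
The $\cB$-valued form $\rho^{-1}dw$ is closed, because $\cB$ is commutative. Write it locally as $d\phi$. The bracket is constant in the coordinates $(\phi,z)$, which proves the Jacobi identity.

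Differentiating \eqref{tH}, we find
\[
d\wt\cH=\rho^{-1}(P_w\,dw+P_z\,dz),\qquad h=\wt\cH .
\]
The Hamiltonian field of a function $G$ is $(-\rho G_z,\rho G_w)$. For $G=\wt H_\beta$ it equals $\beta X_h$, on which $d\wt\cH$ vanishes. Finally, $d\wt\cH$ is surjective wherever $P_z=wH_v$ is invertible.
\end{proof}

\begin{proposition}\label{p:flow}
For small $\tau$, the map $\Psi_\tau$ is locally the time one Hamiltonian flow of a function of $\wt\cH$.
\end{proposition}

\begin{proof}
Put
\[
\Theta(h)=2\sum_{j\ge0}\frac{\tau^{2j+1}\Omega^j}{2j+1}\in\cB .
\]
Since $\Omega=m^2+2ch$, the differential of $\Theta$ is $c$ multiplied by an element of $\cB$. This is a symmetric map $\cB^*\to\cB$, so locally $\Theta=\nabla G$ for a function $G(h)$.

By Proposition \ref{p:Pi}, the Hamiltonian field of $G(\wt\cH)$ is $\Theta(h)X_h$, and $h$ is constant along it. So its flow is that of an affine field, and the time one map is
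\[
y\mapsto y+\frac{e^{\Theta M}-I}{M}\,X_h(y),
\]
where the quotient is a power series in $M$. By \eqref{M}, we have $e^{\Theta M}=(I+\tau M)(I-\tau M)^{-1}$. The quotient is therefore $2\tau(I-\tau M)^{-1}$.
\end{proof}

\section{Commutativity of maps}
\label{s:commute}

\begin{theorem}\label{th:family}
The maps $\Psi_\tau$ are birational, commute with each other, and preserve $\Pi$ and $\wt\cH$. With $R=(I+\tau M)(I-\tau M)^{-1}$, their iterates are
\[
\Psi_\tau^k(y)=y+2\tau(I-\tau M)^{-1}\big(I+R+\dots+R^{k-1}\big)X_h(y).
\]
\end{theorem}

\begin{proof}
Invariance and commutativity follow from Propositions \ref{p:Pi} and \ref{p:flow}. Since $h$ is preserved, \eqref{Psi} shows that $\Psi_\tau^{-1}=\Psi_{-\tau}$. The formula for the iterates follows from $X_h(\wh y)=X_h(y)+M(\wh y-y)=RX_h(y)$.
\end{proof}

We have $\Psi_\tau(y)=y+2\tau X_h(y)+O(\tau^2)$. For regular $H$, all $n$ parameters are therefore effective.

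\begin{theorem}\label{th:criterion}
If $\beta\in\cB$ satisfies $\beta^3=\beta$, then $\Phi_{\beta f}=\Psi_{\ep\beta}$. All these Kahan maps thus commute and share $\Pi$ and $\wt\cH$. Conversely, if $\Delta$ is invertible and $\Phi_{\beta f}$ commutes with $\Phi_f$ for all small $\ep$, then $\beta^3=\beta$.
\end{theorem}

\begin{proof}
Put $h=\wt\cH(x,\ep)$ and $h'=\wt\cH(x,\ep\beta)$. By Theorem \ref{th:int}, the map $\Phi_{\beta f}$ is given by \eqref{mid} with $\ep\beta$ and $h'$ in place of $\ep$ and $h$. Only the product $\beta h'$ enters this equation. If $\beta^3=\beta$, then $\beta h'=\beta h$, because $\wt\cH$ is a power series in $\ep^2$. This proves the first claim.

For the converse, put $\gamma=\beta-\beta^3$ and $W=u^2(\Delta\cH-\frac12\Gamma)$. By \eqref{tH},
\[
h=h'+\ep^2(1-\beta^2)W+O(\ep^4).
\]
The map $\Phi_{\beta f}$ preserves $h'$. Denoting the derivative along $f$ by a dot, we get
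\[
h\circ\Phi_{\beta f}-h=2\ep^3\gamma\dot W+O(\ep^4).
\]
If the two maps commute, the left-hand side is an integral of $\Phi_f$. Hence $\gamma\ddot W=0$.

Let $\cH_2$ be the quadratic part of $\cH$. By \eqref{f}, the part of $\ddot W$ of degree six is $2\Delta u^2U\cH_2$, where
\[
U=2(bu+cv)^2+\Delta u^2 .
\]
The element $U$ is generically invertible. To see this, take $u=1$, $v=-sa$ with $s\in\bbR$, and a character $\chi:\cB\to\bbC$. If $\chi(ac)\ne0$, then $\chi(U)$ is a non-constant polynomial in $s$. Otherwise $\chi(U)=3\chi(\Delta)\ne0$. There are finitely many characters, so $U$ is invertible for all but finitely many $s$.

It follows that $\gamma\cH_2=0$ identically. Thus $\gamma a=0$ and $\gamma b=0$, so $\gamma\Delta=0$ and $\gamma=0$.
\end{proof}

In a local algebra, the only solutions of $\beta^3=\beta$ are $0$ and $\pm1$. If $\cB$ has $r$ local factors, there are $3^r$ solutions, and they span a space of dimension $r$. For $r<n$ and invertible $\Delta$, the Kahan maps of the fields $\beta f$ thus cannot supply $n$ independent maps commuting with $\Phi_f$, whereas the maps $\Psi_\tau$ do.

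\section{An obstruction to commutativity}
\label{s:obstruction}

We now leave the family of Sect.~\ref{s:family}. Let $f$ be a homogeneous quadratic vector field on $\bbC^N$, and let $f(e)=e\ne0$. The eigenvalues of $I-f'(e)$ are the Kowalevski exponents of the solution $x=-e/t$; see \cite{Y,AvMV}.

\begin{theorem}\label{th:obstruction}
Let $f,g$ be homogeneous quadratic vector fields whose Kahan maps commute for some $\ep\ne0$. Suppose that $f(e)=e\neq0$ and $g(e)=\beta e$ with $\beta\in\bbC$. Then every Kowalevski exponent $k$ of $f$ at $e$ satisfies
\[
(\beta^3-\beta)(k^3-k)=0 .
\]
\end{theorem}

\begin{proof}
By scaling, take $\ep=1$. Near the origin, $\Phi_f=x+2f+2f'f+\dots$, and likewise for $g$. The cubic terms of the commutation relation give $f'g=g'f$.

Put $F=f'(e)$, $G=g'(e)$ and $E=G-\beta F$. Differentiate $f'g=g'f$ at $e$, using $f'(y)e=Fy$ and $g'(y)e=Gy$. The result is $\beta F+FG=G+GF$, that is,
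\[
FE-EF=E .
\]
So $E$ maps the generalized eigenspace of $F$ for $\lambda$ into the one for $\lambda+1$. There is therefore a basis in which $F$ is upper triangular and $E$ is strictly upper triangular. If a diagonal entry of $F$ is $1-k$, the corresponding entry of $G$ is $\beta(1-k)$.

Since $Ge=2\beta e$, formula \eqref{hom} gives, for large $s$,
\[
\Phi_g\Big(\frac es\Big)=\frac e{s-2\beta},\qquad
d\Phi_g\Big(\frac es\Big)=\Big(I-\frac Gs\Big)^{-1}\Big(I+\frac G{s-2\beta}\Big).
\]
This matrix is triangular, with diagonal entries
\[
\frac{s}{s-2\beta}\,r_\beta(s),\qquad r_\beta(s)=\frac{s-\beta(1+k)}{s-\beta(1-k)} .
\]
The same formulas hold for $f$, with $\beta=1$.

Differentiate $\Phi_f\circ\Phi_g=\Phi_g\circ\Phi_f$ at $e/s$ and compare diagonal entries. The prefactors on both sides multiply to $s/(s-2-2\beta)$, and we are left with
\[
r_1(s-2\beta)\,r_\beta(s)=r_\beta(s-2)\,r_1(s).
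\]
Substituting $s=\sigma+1+\beta$ and clearing denominators, we obtain
\[
\big(\sigma^2-(\beta+k)^2\big)\big(\sigma^2-(1-\beta k)^2\big)
=\big(\sigma^2-(\beta-k)^2\big)\big(\sigma^2-(1+\beta k)^2\big).
\]
Now $(\beta\pm k)(1\mp\beta k)=\beta(1-k^2)\pm k(1-\beta^2)$. The constant terms of the two sides therefore differ by $4\beta k(1-\beta^2)(1-k^2)$, which must vanish.
\end{proof}

The factor $k^3-k$ cannot be dropped. On square matrices, the field $x\mapsto xax$ has the Kahan map $\wt x=(x^{-1}-2\ep a)^{-1}$, and these maps commute for all $a$. For Hamiltonian fields, however, there is always an exponent at which this factor is non-zero.

\begin{cor}\label{c:ham}
In Theorem \ref{th:obstruction}, let $f=J\nabla H$. Assume that either $J$ is a Lie-Poisson tensor of any rank and $H$ is a quadratic form, or $J$ is constant and $H$ is a cubic form. Then $\beta\in\{0,1,-1\}$.
\end{cor}

\begin{proof}
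We have $\nabla H(e)\ne0$, because $f(e)\ne0$. Differentiating $(\nabla H)^{\rm T}f=0$ at $e$ gives
\[
F^{\rm T}\nabla H(e)=-(\deg H-1)\nabla H(e).
\]
So $k=\deg H\in\{2,3\}$ is an exponent, as in Yoshida's theorem \cite{Y}.
\end{proof}

This explains why the eigenvalues $\pm1$ occur in the normalizations of \cite{PS,PS4,PS6}.

\section{Invariant varieties}
\label{s:varieties}

In this section all varieties are complex. We begin with the question raised in \cite{PS}.

\begin{theorem}\label{th:rational}
Let $H$ be admissible and regular. Every component of a generic level set of $\wt\cH$ is a rational variety. For $\ep=0$ this applies to the invariant varieties of the system \eqref{f}, which are therefore not affine parts of Abelian varieties.
\end{theorem}

\begin{proof}
Let $y$ be a generic point. By Proposition \ref{p:Pi}, the level set is smooth of dimension $n$ at $y$. The rational map $\tau\mapsto\wh y=\Psi_\tau(y)$ sends $\cB\otimes\bbC$ into this level set, and sends $0$ to $y$. The first component of \eqref{Psi} gives a rational left inverse, defined near $\wh y=y$:
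\[
\tau=(w-\wh w)\big(P_z(y)+P_z(\wh y)\big)^{-1}.
\]
So the map is birational onto the component through $y$.
\end{proof}

One may ask whether some other construction of commuting Kahan maps could lead to Abelian varieties. Under the usual assumption of simple poles, only those isogenous to products of elliptic curves can occur.

\begin{theorem}\label{th:abelian}
Let $f_1,\dots,f_p$ be Hamiltonian vector fields on $\bbC^N$ as in Corollary \ref{c:ham}, with pairwise commuting Kahan maps. Let $\cT$ be an Abelian variety of dimension $n$, and let $\partial_1,\dots,\partial_p$ be linearly independent translation invariant vector fields on it. Suppose that $x:\cT\dashrightarrow\bbC^N$ is a generically finite meromorphic map with at most simple poles, such that $\partial_jx=f_j(x)$ for all $j$.

Then each component of the polar divisor of $x$ is invariant under an Abelian subvariety of dimension at least $p-1$. In particular:
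\begin{itemize}
\item[(a)] if $p\ge2$, then $\cT$ is not simple;
\item[(b)] if $p=n$, then $\cT$ is isogenous to a product of elliptic curves.
\end{itemize}
\end{theorem}

\begin{proof}
Let $D$ be a component of the polar divisor, with local equation $\theta=0$ at a generic point. Write $x=\xi/\theta$, where $\xi$ is holomorphic and non-zero. The double poles in $\partial_jx=f_j(x)$ give
\[
f_j(\xi)=\nu_j\xi\quad\text{on }D,\qquad \nu_j=-\partial_j\theta .
\]
If all $\nu_j$ vanish on $D$, then all $\partial_j$ are tangent to $D$.

Otherwise choose $j$ with $\nu_j\ne0$, and put $e=\xi/\nu_j$. Then $f_j(e)=e$ and $f_i(e)=(\nu_i/\nu_j)e$. By Corollary \ref{c:ham}, each ratio $\nu_i/\nu_j$ takes values in $\{0,\pm1\}$, so it is locally a constant $\sigma_i$. The $p-1$ independent fields $\partial_i-\sigma_i\partial_j$, $i\ne j$, are thus tangent to an open part of $D$, and hence to all of $D$.

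In both cases the stabilizer $\{t\in\cT:D+t=D\}$ is an algebraic subgroup of dimension at least $p-1$. Its identity component $\cT_D$ is an Abelian subvariety different from $\cT$. Since $x$ is non-constant, it has a pole, and (a) follows.

If $p=n$, then each $D$ is a coset of $\cT_D$, and $\cT/\cT_D$ is an elliptic curve. Let $\cT_0$ be the identity component of $\bigcap_D\cT_D$. A generic coset of $\cT_0$ misses the polar divisor, so $x$ is constant on it. As $x$ is generically finite, $\cT_0$ is trivial. Hence we can choose $n$ components $D_i$ such that the tangent spaces of the $\cT_{D_i}$ have zero intersection. The map $\cT\to\prod_i\cT/\cT_{D_i}$ is then an isogeny.
\end{proof}

The theorem needs only one invariant Abelian variety. Case (b) does occur, for $n$ uncoupled Euler tops.

\section{Examples}
\label{s:examples}

{\bf The circulant case.} Take $\cB=\bbR[t]/(t^n-1)$, with
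\[
u=\sum_{i=1}^nx_it^{1-i},\qquad x_{n+j}=\langle v,t^{j-1}\rangle .
\]
Then $\{x_i,x_{n+j}\}=x_{i+j-1\ ({\rm mod}\ n)}$, which is the bracket of \cite{PS}. The admissible functions form a space of dimension $5n$. Those of \cite{PS} form the subspace $l=m=0$, of dimension $3n$.

On this subspace $(J(x)S)^2=\Delta u^2$. So \eqref{Pi} is the Poisson tensor of \cite{PS}, and $2\wt H_1$ is its integral. Its commuting maps are the solutions of $\beta^2=1$ in Theorem \ref{th:criterion}.

Over $\bbC$, the discrete Fourier transform gives $\cB\otimes\bbC=\bbC^n$. The system splits into $n$ planar ones, and the invariant varieties are products of $n$ conics. An element with $\beta^2=1$ reverses time in some of the planes. Over $\bbR$ the algebra has only $\lfloor n/2\rfloor+1$ local factors. Thus for $n\ge3$ a full system of real commuting maps needs the family $\Psi_\tau$.

\medskip
{\bf A non-Frobenius algebra, $2n=6$.} Take $\cB=\bbR[s,t]/(s^2,st,t^2)$. Write $u=u_0+u_1s+u_2t$, and let $v_0,v_1,v_2$ be the values of $v$ on $1,s,t$. The non-zero brackets are
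\[
\{u_i,v_0\}=u_i\quad(i=0,1,2),\qquad \{u_1,v_1\}=\{u_2,v_2\}=u_0 .
\]
For any quadratic form $K$, the function
\[
H=u_0v_0+u_1v_1+u_2v_2+K(v_1,v_2)
\]
is admissible, with $\Delta=1$. By \eqref{tH}, its Kahan map has the integrals
\[
\frac{u_0v_1}{1-\ep^2u_0^2},\qquad \frac{u_0v_2}{1-\ep^2u_0^2},\qquad
\frac{H}{1-\ep^2u_0^2}+\frac{2\ep^2u_0^2(u_1v_1+u_2v_2)}{(1-\ep^2u_0^2)^2}.
\]
They are in involution for $\Pi=(1-\ep^2u^2)J$. The Lie algebra is indecomposable, and by Theorem \ref{th:class} it admits no matrix $A$ as in part (a) of that theorem.

\medskip
{\bf The Manakov top.} Fix $A={\rm diag}(a_1,\dots,a_N)$ with distinct entries. Each diagonal matrix $B={\rm diag}(b_1,\dots,b_N)$ defines a Lie-Poisson field on $\mathfrak{so}(N)$ with a quadratic Hamilton function:
\[
f_B(Y)=[Y,\Lambda_B(Y)],\qquad \Lambda_B(Y)_{ij}=\frac{b_i-b_j}{a_i-a_j}\,Y_{ij}\quad(i\ne j).
\]
All these fields commute \cite{Ma}, and $f_B=0$ for $B\in{\rm span}(I,A)$. No normalization makes their Kahan maps commute in a non-trivial way.

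\begin{proposition}
Let $f_B\ne0$. The Kahan maps of $f_B$ and $f_C$ commute if and only if $f_C\in\{0,f_B,-f_B\}$.
\end{proposition}

\begin{proof}
Sufficiency is clear. For necessity, consider the space
\[
\mathcal W=\Big\{\mu\in\bbC^N:\ \sum\mu_i=\sum a_i\mu_i=0\Big\}.
\]
For $0\ne\mu\in\mathcal W$, choose $\zeta$ with $\zeta_i^2=\mu_i$, and put $Z=\zeta\zeta^{\rm T}$, $Y=[A,Z]$. At least two $\mu_i$ are non-zero, so $Y\ne0$.

We have $\Lambda_B(Y)=[B,Z]$ and $Z^2=ZAZ=0$. Also $ZBZ=\nu_B(\mu)Z$, where $\nu_B(\mu)=\sum b_i\mu_i$. It follows that
\[
f_B(Y)=\big[[A,Z],[B,Z]\big]=\nu_B(\mu)\,Y ,
\]
and likewise for $C$. The linear form $\nu_B$ is non-zero on $\mathcal W$, since $B\notin{\rm span}(I,A)$. By Corollary \ref{c:ham}, $\nu_C/\nu_B$ is a constant $\sigma\in\{0,\pm1\}$ on $\mathcal W$. Hence $C-\sigma B\in{\rm span}(I,A)$, and $f_C=\sigma f_B$.
\end{proof}

\section{Conclusions}

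The construction of \cite{PS} works over every commutative algebra, and among tensors of full rank this is the exact range of its key identity. The resulting maps are midpoint rules for linear systems, which accounts for their continuous commuting families and their rational invariant varieties. For Hamiltonian systems in general, commutativity of Kahan maps confines the polar divisors of solutions to finitely many directions.

Two questions remain open. Theorem \ref{th:class} classifies the identities \eqref{A} and \eqref{JSJ}; it does not classify all integrable Kahan maps of Lie-Poisson systems. Theorem \ref{th:abelian} assumes simple poles, and we do not know whether this assumption can be removed.

\begin{thebibliography}{99}

\bibitem{AvMV} M. Adler, P. van Moerbeke, P. Vanhaecke. {\em Algebraic integrability, Painlev\'e geometry and Lie algebras}, Springer, 2004.

\bibitem{AM} T. A\"it Aissa, W. Mansouri. {\em Symplectic Novikov Lie algebra}, arXiv:2106.15165.

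\bibitem{CMOQ1} E. Celledoni, R.I. McLachlan, B. Owren, G.R.W. Quispel. {\em Geometric properties of Kahan's method}, J. Phys. A {\bf 46} (2013), 025201.

\bibitem{CMOQ2} E. Celledoni, R.I. McLachlan, D.I. McLaren, B. Owren, G.R.W. Quispel. {\em Integrability properties of Kahan's method}, J. Phys. A {\bf 47} (2014), 365202.

\bibitem{CMOQ3} E. Celledoni, D.I. McLaren, B. Owren, G.R.W. Quispel. {\em Geometric and integrability properties of Kahan's method}, arXiv:1805.08382.

\bibitem{DMM} A. Diatta, B. Manga, A. Mbaye. {\em On systems of commuting matrices, Frobenius Lie algebras and Gerstenhaber's theorem}, arXiv:2002.08737.

\bibitem{HK} R. Hirota, K. Kimura. {\em Discretization of the Euler top}, J. Phys. Soc. Japan {\bf 69} (2000), 627--630.

\bibitem{K} W. Kahan. {\em Unconventional numerical methods for trajectory calculations}, unpublished lecture notes, 1993.

\bibitem{vdK} P.H. van der Kamp, E. Celledoni, R.I. McLachlan, D.I. McLaren, B. Owren, G.R.W. Quispel. {\em Three classes of quadratic vector fields for which the Kahan discretization is the root of a generalised Manin transformation}, arXiv:1806.05917.

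\bibitem{Ma} S.V. Manakov. {\em Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body}, Funct. Anal. Appl. {\bf 10} (1976), 328--329.

\bibitem{MP} V. Ma\~nosa, C. Pantazi. {\em Dynamics of Kahan-Hirota-Kimura maps with rational invariant fibrations}, arXiv:2603.23382.

\bibitem{PPS} M. Petrera, A. Pfadler, Yu.B. Suris. {\em On integrability of Hirota-Kimura type discretizations}, Regul. Chaotic Dyn. {\bf 16} (2011), 245--289.

\bibitem{PS4} M. Petrera, Yu.B. Suris. {\em A construction of a large family of commuting pairs of integrable symplectic birational 4-dimensional maps}, arXiv:1606.08238.

\bibitem{PS6} M. Petrera, Yu.B. Suris. {\em A construction of commuting systems of integrable symplectic birational maps}, arXiv:1607.07085.

\bibitem{PS} M. Petrera, Yu.B. Suris. {\em A construction of commuting systems of integrable symplectic birational maps. Lie-Poisson case}, arXiv:1612.04349.

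\bibitem{PS19} M. Petrera, Yu.B. Suris. {\em Geometry of the Kahan discretizations of planar quadratic Hamiltonian systems. II. Systems with a linear Poisson tensor}, arXiv:1811.05791.

\bibitem{Po} B. Poonen. {\em The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. {\bf 10} (2008), 817--836.

\bibitem{SZ} I.A.B. Strachan, D. Zuo. {\em Frobenius manifolds and Frobenius algebra-valued integrable systems}, arXiv:1403.0021.

\bibitem{Y} H. Yoshida. {\em Necessary condition for the existence of algebraic first integrals. I}, Celestial Mech. {\bf 31} (1983), 363--379.

\end{thebibliography}

\end{document}
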